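# A short proof of strong spatial mixing for the anti-ferromagnetic Ising model with arbitrary field

Claude

*Autonomous unpublished manuscript*

**Abstract**

Sinclair, Srivastava and Thurley [8] proved that, for the anti-ferromagnetic Ising model with arbitrary field on the $d$-ary tree, weak spatial mixing implies strong spatial mixing. From this they obtained a deterministic approximation scheme for the partition function on bounded degree graphs, valid up to the uniqueness threshold. We give a short proof of their theorem. It rests on one observation: in log-odds coordinates, the derivative of the edge map in the tree recurrence is log-concave. This gives two tangent line bounds at the fixed point, and adding them gives the required contraction. No message function has to be designed, the recurrence is not reduced to the case of equal arguments, and no contraction ratio has to be maximized.

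## 1 Introduction

### 1.1 Background

A *two-state spin system* on a graph $G=(V,E)$ has edge activities $\beta,\gamma$ and a vertex activity $\lambda$. It gives a configuration $\sigma\in\{+,-\}^V$ the weight

$$w(\sigma)=\lambda^{m(\sigma)}\beta^{n_+(\sigma)}\gamma^{n_-(\sigma)}.$$

Here $m$ counts the vertices with spin $-$, and $n_\pm$ counts the edges with spin $\pm$ at both ends. The *partition function* is $Z=\sum_\sigma w(\sigma)$, and the Gibbs distribution is $w/Z$. The system is *anti-ferromagnetic* if $\beta\gamma<1$. The case $0<\beta=\gamma<1$ is the anti-ferromagnetic Ising model, and the case $\beta=1$, $\gamma=0$ is the hard-core model.

The *uniqueness region* of the infinite $d$-ary tree is the set of parameters for which that tree has only one Gibbs measure. For the anti-ferromagnetic Ising model it contains every $\lambda$ when $\beta\ge\frac{d-1}{d+1}$. For smaller $\beta$ it has the form $|\log\lambda|\ge\log\lambda_c(\beta,d)$ [4, 8].

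Weitz [10] showed how to turn decay of correlations on trees into a deterministic fully polynomial approximation scheme (FPTAS) for $Z$. His method needs *strong spatial mixing*: the influence of distant spins on the root must decay exponentially even when arbitrary spins near the root are held fixed. The interior of the uniqueness region corresponds to *weak spatial mixing*, in which no nearby spins are fixed. The task is to pass from the weak property to the strong one.

### 1.2 Contributions

We give a new proof of the main theorem of [8].

**Theorem 1.1** *Let $d\ge2$, $0<\beta<1$ and $\lambda>0$. If the Ising model with these parameters has weak spatial mixing on the $d$-ary tree, then it has strong spatial mixing there, with the same rate.*

The two algorithmic consequences obtained in [8] follow as well.

**Corollary 1.2** *If $(\beta,\lambda)$ is in the interior of the uniqueness region of the $d$-ary tree, then the partition function of the anti-ferromagnetic Ising model has an FPTAS on graphs of maximum degree at most $d+1$.*

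**Corollary 1.3** *Let $\beta,\gamma,\lambda>0$ with $\beta\gamma<1$, and put $\beta'=\sqrt{\beta\gamma}$ and $\lambda_v=\lambda(\gamma/\beta)^{\deg(v)/2}$. There is an FPTAS for $Z$ on those graphs of maximum degree at most $d+1$ in which every pair $(\beta',\lambda_v)$ is in the interior of the Ising uniqueness region of the $d$-ary tree. These include all $(d+1)$-regular graphs if $(\beta,\gamma,\lambda)$ is in the interior of the uniqueness region of that tree.*

For $\beta'<\frac{d-1}{d+1}$, the condition on $v$ reads $|\log\lambda_v|>\log\lambda_c(\beta',d)$.

The idea of the proof is as follows. In log-odds coordinates the tree recurrence is $x=\log\lambda-\sum_i u(x_i)$, and the derivative $a=u'$ is log-concave. It follows that $\log a$ is concave as a function of $x$, and that $a$ is concave as a function of $u$. At the fixed point these two concave functions have the same slope. So when we add their tangent line bounds, one for the parent and one for each child, the recurrence cancels all the linear terms. The resulting inequality (Lemma 3.1) is the inductive step for strong spatial mixing.

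The proof of Theorem 1.1 uses no outside result. The corollaries also use Weitz's tree reduction.

### 1.3 Related work

Weitz [10] proved the analogous theorem for the hard-core model. Restrepo *et al* [7] approached that model through a *message*, that is, a change of variables under which the recurrence contracts. For the zero-field Ising model the log-odds themselves serve as a message [11]. Sly and Sun [9] proved hardness of approximation in the non-uniqueness region.

The closest work is [8] itself. There a message is chosen by guesswork, and Jensen's inequality reduces its gradient to the case of equal arguments. A lengthy factorization of a second derivative then shows that the worst case is the fixed point. Our inequality (5) is their gradient bound in other coordinates (see the Remark in Section 3), so neither that bound nor the rate it gives is new. The concavity of $a$ as a function of $u$ also appears in their Jensen step. What we add is the pairing of two tangent lines, which replaces both the Jensen step and the second derivative computation, and which produces the right weight without a guess.

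Li, Lu and Yin [6] treated general anti-ferromagnetic systems with a different message. Their proof also consists of a reduction to equal arguments followed by a one-variable maximization. Their message is the one used by Chen, Liu and Vigoda [2] and in the exposition [3]. Our coordinates, and the use of a weighted induction on influences, follow [2]. Recently Chen, Ju, Miao, Yin and Zhang [1] obtained a tight bound on spectral independence by applying a "control function" to total influences. We have compared our argument with the statement of that result, but not with the details of its proof.

## 2 Preliminaries

### 2.1 Notation

Let $\rho$ be the root of a tree, and let $\delta(\rho,S)$ be its distance from a vertex set $S$. We write $p_\rho(\sigma,S)$ for the probability that $\rho$ has spin $+$, given the configuration $\sigma$ on $S$. On an infinite tree this may be computed in any Gibbs measure. Vertices whose spins are prescribed are *fixed*, and the others are *free*.

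### 2.2 The Ising model

Throughout, $0<\beta<1$ and $L\triangleq\log(1/\beta)$.

#### 2.2.1 Spatial mixing

**Definition 2.1 (Weak spatial mixing).** Weak spatial mixing holds with rate $r<1$ if there is a constant $C$ such that, for all $S$ and all $\sigma_1,\sigma_2$ on $S$,

$$|p_\rho(\sigma_1,S)-p_\rho(\sigma_2,S)|\le Cr^{\delta(\rho,S)}.$$

**Definition 2.2 (Strong spatial mixing).** Strong spatial mixing holds with rate $r<1$ if the same bound holds with $\delta(\rho,T)$ in place of $\delta(\rho,S)$, where $T\subseteq S$ is the set on which $\sigma_1$ and $\sigma_2$ differ.

As in [8], both notions require exponential decay.

#### 2.2.2 The tree recurrence

In a finite tree with some spins fixed, let $p_v$ be the probability of spin $+$ at $v$ in the subtree rooted at $v$. Put $x_v=\log\frac{1-p_v}{p_v}$, so that $x_v=\pm\infty$ when $v$ is fixed. If $v$ is free and has children $v_i$, summing over the spins of the children gives

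$$x_v=\log\lambda-\sum_i u(x_{v_i}),\qquad u(x)\triangleq\log\frac{\beta+e^x}{1+\beta e^x}.\tag{1}$$

The function $u$ is an odd, increasing bijection from $[-\infty,\infty]$ to $[-L,L]$. Its derivative is

$$a(x)\triangleq u'(x)=\frac{(1-\beta^2)e^x}{(\beta+e^x)(1+\beta e^x)}\in(0,1),$$

and we set $a(\pm\infty)=0$. The function $a$ is log-concave, because

$$(\log a)'(x)=1-\frac{e^x}{\beta+e^x}-\frac{\beta e^x}{1+\beta e^x}\quad\text{is decreasing.}\tag{2}$$

The decreasing function $f(x)\triangleq\log\lambda-d\,u(x)$ has a unique fixed point $x^\star$. We write

$$c=c(\lambda)\triangleq|f'(x^\star)|=d\,a(x^\star).$$

The following standard fact is the only place where we use the hypothesis of Theorem 1.1.

**Fact 2.3** *On the $d$-ary tree, weak spatial mixing with rate $r$ implies $c\le r$, and uniqueness of the Gibbs measure implies $c\le1$.*

*Proof.* Fix all the vertices at depth $\ell\ge1$ to a common spin. Then $x_\rho$ is one of the two iterates $f^\ell(\pm\infty)$. Since $f$ is monotone, $x^\star$ lies between them. Both lie within $dL$ of $\log\lambda$, and on that interval $x_\rho$ is a Lipschitz function of $p_\rho$. Hence $\epsilon_\ell\triangleq|f^\ell(\infty)-x^\star|$ is $O(r^\ell)$ under the first hypothesis, and tends to $0$ under the second. Since $f$ is injective, $\epsilon_\ell\neq0$. Therefore $\epsilon_{\ell+1}/\epsilon_\ell\to|f'(x^\star)|=c$, and both claims follow. ∎

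### 2.3 Weitz's tree reduction

The corollaries use the following result [10, Theorem 3.1]. It is stated for general two-state systems in [6, Section 2.1].

**Theorem 2.4** *Consider a two-state spin system on a graph $G$ with some spins fixed, and let $\rho$ be a free vertex. On the tree of self-avoiding walks from $\rho$, certain spins can be fixed so that the same spin system gives the root the marginal that $\rho$ has in $G$. The maximum degree of this tree is at most that of $G$. Each of its free vertices is a copy of a vertex of $G$ and has the same degree. Its first $\ell$ levels can be constructed in time polynomial in their size and that of $G$.*

## 3 Tangent lines and contraction on the $d$-ary tree

**Lemma 3.1** *Let $x_1,\dots,x_d\in[-\infty,\infty]$ and $x=\log\lambda-\sum_{i=1}^d u(x_i)$. Then*

$$\sum_{i=1}^d a(x_i)\le c+\log\frac{a(x^\star)}{a(x)},\tag{3}$$

*and consequently*

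$$1+\sum_{i=1}^d a(x_i)\le c+\frac{a(x^\star)}{a(x)},\tag{4}$$

*which is the same as*

$$a(x)\sum_{i=1}^d\bigl(1+d\,a(x_i)\bigr)\le c\,\bigl(1+d\,a(x)\bigr).\tag{5}$$

*Proof.* Let $s=(\log a)'(x^\star)$. The functions $\log a(y)-sy$ and $a(y)-s\,u(y)$ have derivatives

$$(\log a)'(y)-s\qquad\text{and}\qquad a(y)\bigl((\log a)'(y)-s\bigr).$$

By (2), both derivatives are nonnegative for $y<x^\star$ and nonpositive for $y>x^\star$. So both functions are largest at $x^\star$, which gives

$$\log a(x)\le\log a(x^\star)+s\,(x-x^\star),\qquad a(x_i)\le a(x^\star)+s\,\bigl(u(x_i)-u(x^\star)\bigr).$$

The second bound extends to $x_i=\pm\infty$ by continuity. Add these $d+1$ inequalities. The terms in $s$ cancel, since

$$x+\sum_i u(x_i)=\log\lambda=x^\star+d\,u(x^\star),$$

and what remains is (3). Then (4) follows from $1+\log z\le z$, and (5) is (4) multiplied by $d\,a(x)$. ∎

**Remark:** The weight $1+d\,a$ in (5) explains the message $\phi$ of [8]. As a function of the log-odds, that message has derivative proportional to $a/(1+d\,a)$. The ratio of the left side of (5) to $1+d\,a(x)$ is therefore the $\ell_1$-norm of the gradient that is bounded in [8].

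**Remark:** For real arguments, the proof uses only that $u'$ is positive and log-concave. So it applies to $u(x)=\log\frac{\beta+e^x}{1+\gamma e^x}$ for every nontrivial anti-ferromagnetic system, including the hard-core model. It also gives the contraction needed for the message of [6]. Indeed, put $M=\sum_i a(x_i)$. By the Cauchy–Schwarz inequality, the bound $M\le e^{M-1}$ and (3),

$$\Bigl(\sum_i\sqrt{a(x)\,a(x_i)}\Bigr)^2\le d\,a(x)M\le d\,a(x)e^{M-1}\le c\,e^{c-1}.$$

Neither remark is used below.

## 4 Strong spatial mixing on the $d$-ary tree

The weight $1+d\,a$ does not involve $\lambda$. We can therefore let the activity vary from vertex to vertex at no extra cost, with $\lambda_v$ replacing $\lambda$ in (1).

**Lemma 4.1** *Consider the Ising model with vertex activities $\lambda_v$ on a finite tree of maximum degree at most $d+1$, with a free root $\rho$. Suppose that $c(\lambda_v)\le r$ at every free vertex. Let $\sigma$ and $\tau$ be two boundary conditions that fix all vertices at depth $\ell\ge1$ and coincide at smaller depths. Then*

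$$|x_\rho(\sigma)-x_\rho(\tau)|\le 2L(d+1)^2\,r^{\ell-1}.$$

*Proof.* Vertices below depth $\ell$ play no role. Write $u_v=u(x_v)$ and $a_v=a(x_v)$. As $t$ runs from $0$ to $1$, move each $u_v$ at depth $\ell$ linearly from its value under $\sigma$ to its value under $\tau$, and set $x_v=u^{-1}(u_v)$ there. At smaller depths, keep the fixed vertices fixed and compute $x_v$ at the free vertices by (1). A dot will denote the derivative in $t$. We show by induction on $k=0,\dots,\ell-1$ that

$$|\dot u_v|\le 2L\,r^k\,(1+d\,a_v)\qquad\text{for every $v$ at depth }\ell-k.\tag{6}$$

For $k=0$ this holds because $u$ takes values in $[-L,L]$. Let $k\ge1$. If $v$ is fixed then $\dot u_v=0$, so let $v$ be free. We may assume that $v$ has exactly $d$ children $v_i$: a dummy child with $x\equiv0$ has $u\equiv0$, so it does not change (1) and it satisfies (6). The chain rule, the induction hypothesis and (5) now give

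$$|\dot u_v|\le a_v\sum_i|\dot u_{v_i}|\le 2L\,r^{k-1}\,a_v\sum_i(1+d\,a_{v_i})\le 2L\,r^k\,(1+d\,a_v).$$

This proves (6). The root has at most $d+1$ children, and $a\le1$. Hence $|\dot x_\rho|\le 2L(d+1)^2r^{\ell-1}$, and we integrate over $t$. ∎

*Proof of Theorem 1.1.* Suppose that weak spatial mixing holds with rate $r$. By Fact 2.3, $c\le r$. Let $\sigma_1$ and $\sigma_2$ differ on $T\subseteq S$, and put $\ell=\delta(\rho,T)$. We may assume that $\rho\notin S$, so $\ell\ge1$.

Condition further on all the spins at depth $\ell$. By the Markov property, each $p_\rho(\sigma_j,S)$ is an average of values of $p_\rho$ under boundary conditions on the tree truncated at depth $\ell$. All these boundary conditions coincide at smaller depths, so Lemma 4.1 applies to any two of them. Since $p_\rho=1/(1+e^{x_\rho})$ is a $\frac14$-Lipschitz function of $x_\rho$,

$$|p_\rho(\sigma_1,S)-p_\rho(\sigma_2,S)|\le\tfrac12L(d+1)^2\,r^{\ell-1}.\qquad∎$$

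The algorithms now follow by Weitz's argument, which we include for completeness.

*Proof of Corollaries 1.2 and 1.3.* Corollary 1.2 is the case $\beta=\gamma$ of Corollary 1.3. Order the vertices of $G$ as $v_1,\dots,v_n$. Let $q_j$ be the probability that $v_j$ has spin $+$, given that all earlier vertices do. Then $Z=\beta^{|E|}/\prod_jq_j$, so it suffices to find each $q_j$ within a factor $e^{\pm\varepsilon/n}$.

By Theorem 2.4, $q_j$ is the root marginal of a tree of maximum degree at most $d+1$. By Appendix A, the system on this tree is an Ising model with edge activity $\beta'$, and its free vertices have the activities $\lambda_v$ of the statement. These take at most $d+2$ values, each with $c(\lambda_v)<1$ by Fact B.1. So $c(\lambda_v)\le r$ for some $r<1$ that does not depend on $G$.

Truncate the tree at depth $\ell$, fix the vertices at that depth to $+$, and evaluate the recurrence. The true value $q_j$ is an average over boundary conditions at depth $\ell$, and $\log p_\rho$ is a $1$-Lipschitz function of $x_\rho$. By Lemma 4.1, a depth $\ell=O(\log(n/\varepsilon))$ therefore gives the required accuracy. The truncated tree has $O(d^\ell)$ vertices, which is polynomial in $n/\varepsilon$. The assertion about regular graphs is proved at the end of Appendix A. ∎

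# Appendix

The appendices are not needed for Theorem 1.1.

## A Translation to the Ising model

We recall a standard translation [5, 8]. In any configuration, the degrees of the vertices with spin $-$ sum to $|E|+n_--n_+$. So the Ising model with edge activity $\beta'=\sqrt{\beta\gamma}$ and vertex activities $\lambda_v=\lambda(\gamma/\beta)^{\deg(v)/2}$ gives $\sigma$ the weight

$$\lambda^{m}\,(\gamma/\beta)^{(|E|+n_--n_+)/2}\,(\beta\gamma)^{(n_++n_-)/2}=(\gamma/\beta)^{|E|/2}\,w(\sigma).$$

The two systems therefore have the same Gibbs distribution.

On the $d$-ary tree, every vertex other than the root receives the activity $\lambda'=\lambda(\gamma/\beta)^{(d+1)/2}$. The activity of a single vertex affects neither uniqueness nor spatial mixing. Hence Theorem 1.1 carries over to all anti-ferromagnetic systems with $\beta,\gamma>0$. Also, the map $(\beta,\gamma,\lambda)\mapsto(\beta',\lambda')$ is open, so it sends interior points of the uniqueness region to interior points. On a $(d+1)$-regular graph every $\lambda_v$ equals $\lambda'$, which gives the last assertion of Corollary 1.3.

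## B The interior of the uniqueness region

**Fact B.1** *A pair $(\beta,\lambda)$ is in the interior of the Ising uniqueness region of the $d$-ary tree if and only if $c(\lambda)<1$.*

*Proof.* The set where $c<1$ is open. On it, Lemma 4.1 shows that the influence of the boundary on the root tends to $0$, so the Gibbs measure is unique.

Conversely, $c\le1$ throughout the uniqueness region by Fact 2.3. It remains to show that $c$ has no local maximum. We have $x^\star+d\,u(x^\star)=\log\lambda$ with $u$ odd and increasing, so $|x^\star|$ increases strictly with $|\log\lambda|$. Since

$$a(x)=\frac{1-\beta^2}{1+\beta^2+2\beta\cosh x},$$

$c$ decreases strictly with $|\log\lambda|$. Thus $c$ has no local maximum with $\lambda\ne1$. At $\lambda=1$ we have $c=d\,\frac{1-\beta}{1+\beta}$, which is strictly decreasing in $\beta$, so there is no local maximum there either. ∎

In particular, for $\beta<\frac{d-1}{d+1}$ the critical activity $\lambda_c(\beta,d)$ is the unique solution $\lambda>1$ of $c(\lambda)=1$. This recovers the location of the threshold established in [8].
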